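\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Universality at optimal sparsity and for arbitrary shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

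\begin{document}

\begin{abstract}
Let $X_n$ be an $n$ by $n$ matrix whose entries are independent, have mean zero and variance one, and satisfy Lindeberg's condition. We prove that for every sequence of deterministic matrices $M_n$, with no bound on their size, the eigenvalue distribution of $(M_n+X_n)/\sqrt n$ is almost surely asymptotic to the one obtained from Gaussian entries. We also show that Lindeberg's condition is necessary, even for the circular law. For sparse matrices in which each entry is kept with probability $\rho$, it follows that universality holds almost surely if and only if $n\rho\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{empirical spectral distribution} (ESD) of an $n$ by $n$ complex matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$ is the probability measure $\mu_A=\frac1n\sum_i\delta_{\lambda_i}$. This paper concerns the sum of a deterministic matrix and a matrix with independent entries, and asks when the ESD of the sum forgets the laws of those entries.

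\subsection{Background: Universality and sparsity}

The circular law says that if $X_n$ has i.i.d.\ entries of mean zero and variance one, then $\mu_{X_n/\sqrt n}$ tends to the uniform measure on the unit disk. After work of Girko \cite{Gir} and many others, Tao and Vu \cite{TV10} proved it in this generality. They deduced it from a universality principle, which compares the ESDs of $(M_n+X_n)/\sqrt n$ for two entry laws when $M_n$ is deterministic and
\begin{equation}\label{HS}
\sup_n n^{-2}\tr(M_nM_n^*)<\infty .
\end{equation}

Wood extended the principle to sparse matrices. The \emph{sparse ensemble} for a random variable $x$ with density $\rho=\rho_n\in(0,1]$ has i.i.d.\ entries distributed as $\mathbb I_\rho x/\sqrt\rho$, where $\mathbb I_\rho$ is Bernoulli$(\rho)$ and independent of $x$.

\begin{theorem}[{\cite[Theorem 1.5]{Wood}}]\label{Twood}
Let $x$ have mean zero and variance one, and let $\rho=n^{-1+\alpha}$ with $0<\alpha\le1$ fixed. Let $X_n$ be the sparse ensemble for $x$, and let $Y_n$ have i.i.d.\ entries distributed as $x$. If $M_n$ satisfies \eqref{HS}, then $\mu_{(M_n+X_n)/\sqrt n}-\mu_{(M_n+Y_n)/\sqrt n}$ tends to zero in probability.
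\end{theorem}

Wood asked whether the convergence is almost sure, and whether $\alpha$ may tend to zero. Later progress has mostly concerned $M_n=0$. For subgaussian $x$, Basak and Rudelson \cite{BR} proved the circular law in probability when $n\rho\gg\log^2n$, and almost surely when $n\rho>\exp(c\sqrt{\log n})$. Rudelson and Tikhomirov \cite{RT} reached the optimal range $n\rho\to\infty$, in probability, for real $x$. Sah, Sahasrabudhe and Sawhney \cite{SSS} gave a shorter proof that covers complex $x$.

Entries that are not identically distributed were treated by Krishnapur \cite[Appendix C]{TV10} under a uniform nondegeneracy hypothesis. A preprint of Bai and Hu \cite{BH} gives the circular law under Lindeberg's condition. Han and Song \cite{HS} treat very general variance profiles with diagonal shifts, for entry laws obeying a Dini condition that excludes atoms. To our knowledge, Theorem~\ref{Twood} has remained the best result for sparse matrices with a general shift.

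\subsection{New results}

\begin{definition}
A sequence $X_n=(x_{ij})$ of $n$ by $n$ complex random matrices is a \emph{Lindeberg ensemble} if, for each $n$, the entries are independent with mean zero and variance one, and
\begin{equation}\label{Lind}
\frac1{n^2}\sum_{i,j}\E\big(|x_{ij}|^2;\ |x_{ij}|>t\sqrt n\big)\to0\qquad\text{for every }t>0.
\end{equation}
The laws of the entries may depend on $i$, $j$ and $n$.
\end{definition}

Our main result makes no assumption on the shift.

\begin{theorem}[Universality principle]\label{Tmain}
Let $X_n$ and $Y_n$ be Lindeberg ensembles. For every continuous compactly supported $f$ and every $\theta>0$,
\[
\sup_{M\in\C^{n\times n}}\Pr\Big(\Big|\int f\,d\mu_{(M+X_n)/\sqrt n}-\int f\,d\mu_{(M+Y_n)/\sqrt n}\Big|>\theta\Big)=O(n^{-2}).
\]
Hence, for every deterministic sequence $M_n$, the difference $\mu_{(M_n+X_n)/\sqrt n}-\mu_{(M_n+Y_n)/\sqrt n}$ tends to zero almost surely, however the random matrices are coupled.
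\end{theorem}

As far as we know, the removal of \eqref{HS} is new even for dense i.i.d.\ matrices. The remaining hypothesis \eqref{Lind} cannot be weakened.

\begin{theorem}[Characterization]\label{Tiff}
Let $X_n$ have independent entries of mean zero and variance one, and let $G_n$ be the $n$ by $n$ corner of an infinite array of i.i.d.\ standard complex Gaussians. The following are equivalent.
\begin{enumerate}
\item[(i)] $X_n$ satisfies \eqref{Lind}.
\item[(ii)] $\mu_{(M_n+X_n)/\sqrt n}-\mu_{(M_n+G_n)/\sqrt n}\to0$ almost surely for every deterministic sequence $M_n$.
\item[(iii)] $\mu_{X_n/\sqrt n}$ tends in probability to the uniform measure on the unit disk.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(iii) is the subject of \cite{BH}. We claim no novelty for it, and we do not use that paper. For related characterizations of the semicircle law, see \cite{Chin}.

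\begin{corollary}[Sparse universality principle]\label{Csparse}
Let $x$, $X_n$ and $Y_n$ be as in Theorem~\ref{Twood}, but with any density $\rho_n\in(0,1]$. Then $\mu_{(M_n+X_n)/\sqrt n}-\mu_{(M_n+Y_n)/\sqrt n}\to0$ almost surely for every deterministic sequence $M_n$ if and only if $n\rho_n\to\infty$. In that case $X_n$ obeys the circular law almost surely.
\end{corollary}

\begin{proof}
For the sparse ensemble, the average in \eqref{Lind} equals $\E(|x|^2;|x|>t\sqrt{n\rho_n})$. This tends to zero for all $t>0$ exactly when $n\rho_n\to\infty$. Now apply Theorems~\ref{Tmain} and~\ref{Tiff} and the circular law.
\end{proof}

\subsection{Further directions}

Our proof gives no rate at which $\theta$ may tend to zero. It also needs almost all entries to be random, so it does not cover narrow band matrices. When $n\rho$ is constant, universality fails, but Bernoulli matrices still have a limiting ESD \cite{SSS2}. It would be interesting to extend that result to general shifts.

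\subsection{Conventions and notation}

Convergence of measures is vague convergence, as in \cite{Wood}. The letter $C$ denotes absolute constants, which may change from line to line. The symbols $O(\cdot)$ and $o(\cdot)$, and the standing assumption that $n$ is large, may depend on the ensembles and on fixed parameters. They never depend on the shift $M$ or on the number $N$ below.

We write $D_R=\{|z|<R\}$, and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. Subscripts $I,J,S,T$ select coordinates, rows or submatrices. For a vector $v$ and $t>0$, let $[v]_t$ be the $\lceil t\rceil$th largest of the numbers $|v_j|$. Thus
\[
[u+v]_{s+t}\le[u]_s+[v]_t,\qquad [v]_t\le\|v\|/\sqrt t .
\]
From now on we absorb the normalization. We write $X=X_n/\sqrt n=(\xi_{ij})$, $Y=Y_n/\sqrt n$ and $A=M+X$, with $M$ an arbitrary deterministic matrix.

\subsection{Outline}

Section~\ref{Smain} deduces Theorem~\ref{Tmain} from a bound on a compressed resolvent, Proposition~\ref{Pmain}. Section~\ref{Sprop} reduces that bound to three lemmas, which are proved in Sections~\ref{Sset}--\ref{Ssmall}. Section~\ref{Siff} proves Theorem~\ref{Tiff}. The Appendix contains the proofs of three routine lemmas.

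\section{Proof of Theorem \ref{Tmain}}\label{Smain}

The usual route is through a lower bound on the least singular value of $A-z$. Such bounds depend on the size of $M$ (see \cite{TVs}). We instead remove a subspace of small dimension that does not depend on $z$, and bound the resolvent on what remains. Throughout, $h_0=3\lceil n^{0.01}\rceil$.

\begin{proposition}\label{Pmain}
Let $R\ge1$ and $0<\delta,\eps\le1/2$. There is $K_0=K_0(\delta,R)\ge e$ with the following property. Suppose that $M$ has at least $\delta n$ singular values not exceeding $N$, where $N\ge1$, and put $K=K_0N$. With probability $1-O(n^{-2})$ there is a subspace $E\subset\C^n$ with $\dim E\le\eps n$ such that the orthogonal projection $\Pi$ onto $E^\perp$ satisfies
\[
\log\sigma_k\big(\Pi(A-z)^{-1}\Pi\big)\le C\log K\,\big(\log^2(en/k)+n^{0.9}\1_{k\le h_0}\big),\qquad 1\le k\le n,
\]
for all $z\in D_R$ outside a set of area $o(1)$.
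\end{proposition}

A similar hypothesis on $M$ appears in work of Jain, Sah and Sawhney \cite{JSS} on dense matrices.

We need three lemmas, proved in the Appendix. Let $\cF_d$ be the class of functions $U=\log\sum_l|p_l|^2$, where the $p_l$ are finitely many polynomials of degree at most $d$, not all zero. For any function $U$, let $U^r(z)$ be its mean over the disk of radius $r$ about $z$.

\begin{lemma}\label{Lpot}
Let $U\in\cF_d$.
\begin{enumerate}
\item[(a)] $\Delta U$ is a positive measure of mass at most $4\pi d$. Also $U\le U^r$, $\int_\C(U^r-U)\le Cdr^2$, and $U^r$ is $(2d/r)$-Lipschitz.
\item[(b)] $\|U-U^R(0)\|_{L^2(D_R)}\le CdR$.
\item[(c)] For $r>R$ we have $U^r(0)-U^R(0)\le2d\log(r/R)$. If $U=\log|p|^2$ and $p$ has $q$ zeros in $D_R$, then $U^r(0)-U^R(0)\ge q(2\log(r/R)-1)$.
\end{enumerate}
\end{lemma}

For a square matrix $B$ of size at most $n$ and $\eta>0$, put $L_\eta(B)=\log\det(\eta^2+B^*B)$ and
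\[
\cA=\eta(\eta^2+BB^*)^{-1},\qquad \cB=\eta(\eta^2+B^*B)^{-1},\qquad \cG=(\eta^2+B^*B)^{-1}B^* .
\]

\begin{lemma}\label{Ldet}
The quantity $L_\eta(B-z)-L_\eta(B)$ is at most $n|z|/\eta$ in absolute value. It changes by at most $Ck|z|/\eta$ under a perturbation of $B$ of rank $k$. For every row vector $\omega$,
\begin{equation}\label{rowid}
L_\eta(B+e_i\omega)-L_\eta(B)=\log\big(|1+\omega\cG e_i|^2+\cA_{ii}\,\omega\cB\omega^*\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{Lswap}
Fix $\eta,\theta>0$ and a smooth compactly supported $f$. With probability $1-O(n^{-2})$,
\[
\Big|\int_\C\Delta f(z)\,\big(L_\eta(M+X-z)-L_\eta(M+Y-z)\big)\Big|\le\theta n .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By uniform approximation we may take $f$ smooth and supported in $D_R$, with $R\ge1$. We will choose, in this order, $\delta$ small, $N_0$ large, and then $\eta$ and $\eps$. Let $N$ be the maximum of $N_0$ and the $\lceil\delta n\rceil$th smallest singular value of $M$. Work on the event of Proposition~\ref{Pmain}, and put
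\[
u(z)=\log|\det(A-z)|^2,\qquad \Omega(z)=\sum_k\log\Big(1+\eta^2\sigma_k\big(\Pi(A-z)^{-1}\Pi\big)^2\Big)\ge0 .
\]

Let $A_E$ be the compression of $A$ to $E$. Define the operator $B(z)=\Pi A\Pi-\Pi A(A_E-z)^{-1}A\Pi$ on $E^\perp$. By the Schur complement formula, $\Pi(A-z)^{-1}\Pi=(B(z)-z)^{-1}$ on $E^\perp$, and
\[
u(z)+\Omega(z)=\log|\det(A_E-z)|^2+L_\eta(B(z)-z).
\]
Put also $g(z)=\log|\det(A_E-z)|^2+L_\eta(B(z))$.

We expand $\exp L_\eta$ as a weighted sum of squared minors. A minor of a Schur complement, multiplied by the determinant of the eliminated block, is a minor of the original matrix. Therefore $u+\Omega\in\cF_n$ and $g\in\cF_{\dim E}$. Since $B(z)\oplus0$ differs from $A$ by rank at most $3\eps n$, Lemma~\ref{Ldet} gives, for all but finitely many $z\in\C$,
\begin{equation}\label{key}
\big|u(z)+\Omega(z)-g(z)-L_\eta(A-z)+L_\eta(A)\big|\le C\eps n|z|/\eta .
\end{equation}
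Moreover $\Omega$ is a difference of two members of $\cF_n$. By Lemma~\ref{Lpot}(b) and Cauchy--Schwarz,
\begin{equation}\label{avg}
\text{if $\Omega\le\beta n$ on $D_R$ outside area $o(1)$, then }\ \Omega^R(0)\le2\beta n+o(n).
\end{equation}

\emph{Case 1: $N>N_0$.} Take $\eta=\sqrt N$ and $\eps=\delta$. Hadamard's inequality gives $\E\det(1+XX^*)\le2^n$. So with probability at least $1-e^{-n}$, at most $\delta n$ singular values of $X$ exceed $e^{1/\delta}$. If $N_0\ge2(e^{1/\delta}+R)$, then for $z\in D_R$ at most $2\delta n$ singular values of $A-z$ lie below $N/2$.

The terms of $\Omega$ with $k>2\delta n$ are therefore at most $4/N$ each. We bound the other terms by Proposition~\ref{Pmain}, taking $N_0\ge K_0$ so that $K\le N^2$. By \eqref{avg},
\[
\Omega^R(0)\le C\delta\log^2(e/\delta)\,n\log N+Cn .
\]
On $D_\eta$, \eqref{key} and Lemma~\ref{Ldet} give $|u+\Omega-g|\le Cn$. Hence
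\[
u^\eta(0)-u^R(0)\le g^\eta(0)-g^R(0)+\Omega^R(0)+Cn .
\]
Applying Lemma~\ref{Lpot}(c) to $u$ and $g$, we get
\[
\mu_A(D_R)\,(\log N-2\log R-1)\le C\delta\log^2(e/\delta)\log N+C .
\]
For $N_0$ large in terms of $\delta$ and $R$, this gives $\mu_A(D_R)\le C\delta\log^2(e/\delta)$. The same holds for $M+Y$. We fix $\delta$ so that both integrals of $f$ are then at most $\theta/2$ in absolute value, and then we fix $N_0$.

\emph{Case 2: $N=N_0$.} Now $K$ is a constant. Proposition~\ref{Pmain} and \eqref{avg} give $\Omega^R(0)\le2\beta(\eta)n+o(n)$, where
\[
\beta(\eta)=\int_0^1\log\big(1+\eta^2K^{C\log^2(e/x)}\big)\,dx .
\]
By dominated convergence, $\beta(\eta)\to0$ as $\eta\to0$. Since $\int\Delta f\,u=4\pi n\int f\,d\mu_A$, \eqref{key} and Lemma~\ref{Lpot}(a) yield
\[
\Big|\int f\,d\mu_A-\frac1{4\pi n}\int\Delta f(z)\,L_\eta(A-z)\Big|\le C_{f,R}\big(\beta(\eta)+\eps+\eps/\eta\big)+o(1),
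\]
where $C_{f,R}$ depends only on $f$ and $R$. Choose $\eta$ and then $\eps$ to make the right side less than $\theta/3$. The same estimate holds for $M+Y$, and Lemma~\ref{Lswap} completes this case.

The almost sure statement follows from the Borel--Cantelli lemma.
\end{proof}

\section{Proof of Proposition \ref{Pmain}}\label{Sprop}

Put $c=\delta/800$. We may assume $\eps\le c$. We increase $K_0$, depending only on $\delta$ and $R$, whenever convenient.

\subsection{Preparing the entries}

By \eqref{Lind} there are $t_n\to0$, with $t_n\ge2/\sqrt n$, such that
\[
\sum_{i,j}\E(|\xi_{ij}|^2;|\xi_{ij}|>t_n)\le t_n^2n/10 .
\]
Call $(i,j)$ \emph{good} if its summand is at most $1/(10n)$. At most $t_n^2n^2$ pairs are not good. Call a row \emph{good} if all but $t_nn$ of its pairs are good. At most $t_nn$ rows are not good.

If $\xi$ is the entry at a good pair and $\xi'$ is an independent copy, then
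\begin{equation}\label{var}
\E\big(|\xi-\xi'|^2;\ |\xi|,|\xi'|\le t_n\big)\ge2\cdot\frac34\cdot\frac9{10n}-\frac2{10n}\ge\frac1n .
\end{equation}
Here we used $\Pr(|\xi|\le t_n)\ge3/4$ and $|\E(\xi;|\xi|\le t_n)|^2=|\E(\xi;|\xi|>t_n)|^2\le1/(10n)$.

Next we extract a sparse Bernoulli component, in the spirit of \cite{AGKW}. Let $\lambda=6400/c^2$ and $q=\lambda/n$. We claim that we may assume
\begin{equation}\label{bern}
\xi_{ij}=\xi^0_{ij}+b_{ij}w_{ij},
\end{equation}
with the following properties. The $b_{ij}$ are Bernoulli$(q)$. All the $b_{ij}$ and all the pairs $(\xi^0_{ij},w_{ij})$ are independent. Either $w_{ij}=0$ or $1/(2n)\le|w_{ij}|\le1$. Finally, $\Pr(w_{ij}\ne0)\ge1/4$ at good pairs.

At pairs that are not good, take $w_{ij}=0$. At a good pair, let $\nu$ be the law of $\xi_{ij}$ and $\nu_0$ its restriction to $\{|x|\le t_n\}$. By \eqref{var}, $\nu_0\{|x-a|\ge1/(2n)\}\ge1/(16nt_n^2)$ for every $a\in\C$. Let $\pi$ be the measure on pairs $(a,x)$ whose first marginal is $\pi_1=\nu_0/2$, and under which $x$, given $a$, has the law $\nu_0$ conditioned on $|x-a|\ge1/(2n)$. Its second marginal satisfies $\pi_2\le8nt_n^2\nu$. So $\nu-(1-q)\pi_1-q\pi_2$ is a positive measure. Place this measure on the diagonal and add it to $\pi$. The result is the required law of $(\xi^0_{ij},\xi^0_{ij}+w_{ij})$.

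Call $(i,j)$ \emph{active} if $b_{ij}w_{ij}\ne0$. Call it \emph{removable} if it is active and its row and its column each contain at most $d$ active pairs. For a suitable $d=d(\delta)$, with probability $1-O(e^{-n})$,
\begin{equation}\label{rect}
\text{each $I\times J$ with $|I|,|J|\ge cn$ has a row containing $320$ removable pairs.}
\end{equation}
Indeed, the expected number of active pairs in $I\times J$ is at least $800n$. By Chernoff's inequality and a union bound over at most $4^n$ rectangles, each contains at least $400n$ of them. If $Z_i$ counts the active pairs in row $i$, then $\E\exp(Z_i\1_{Z_i>d})\le e$ for large $d$. So $\sum_iZ_i\1_{Z_i>d}\le2n$ with probability at least $1-e^{-n}$, and likewise for columns. Thus at most $4n$ active pairs are not removable, and \eqref{rect} follows.

\subsection{Three lemmas}

The first lemma finds a small set of coordinates outside which approximate eigenvectors are spread out. Estimates of this type are central in \cite{RT,SSS,LLTTY}, where they come from the graph of nonzero entries. Since $M$ may be dense, we obtain ours differently.

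\begin{lemma}[The exceptional set]\label{Lset}
There is a rule that assigns to $(\xi^0,w,b)$ a set $S\subset\{1,\dots,n\}$, with complement $T$, such that the following hold.
\begin{enumerate}
\item[(i)] Setting $b_{ij}=0$ at any collection of removable pairs in $T\times T$ does not change $S$.
\item[(ii)] With probability $1-O(n^{-2})$, we have $|S|\le\eps n/2$ and, for all $v\in\C^n$ and all integers $1\le t\le cn$,
\begin{equation}\label{expand}
[v_T]_t\le K(n/t)^2\big([v_T]_{4t}+[(Av)_T]_{4t}\big),
\end{equation}
together with the same inequality for $A^*$.
\end{enumerate}
\end{lemma}

We ignore the finitely many eigenvalues of $A$ and of $A_{SS}$. Let
\[
\Sigma=\Sigma(z)=A_{TT}-z-A_{TS}(A_{SS}-z)^{-1}A_{ST},
\]
and let $s_1(z)\le s_2(z)\le\cdots$ be its singular values in \emph{increasing} order. Each $v\in\C^T$ has a unique extension $\hat v\in\C^n$ such that $(A-z)\hat v$ vanishes on $S$. On $T$ this vector equals $\Sigma v$.

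For $z\in D_R$ and $K\ge R+1$, applying \eqref{expand} to $\hat v$ gives $[v]_t\le K^2(n/t)^3([v]_{2t}+\|\Sigma v\|/\sqrt n)$. We iterate this at most $\log_2(n/t)+1$ times. For all $v\in\C^T$ and all integers $1\le t\le|T|$, we obtain
\begin{equation}\label{spread}
[v]_t\le\Lambda_t\big([v]_{cn}+\|\Sigma v\|/\sqrt n\big),\qquad \Lambda_t=K^{5\log^2(en/t)} .
\end{equation}
The same holds with $\Sigma^*$ in place of $\Sigma$.

\begin{lemma}[Moderately small singular values]\label{Lmid}
With probability $1-O(n^{-2})$, for all $z\in D_R$ outside a set of area $o(1)$, we have $s_k(z)\ge\Lambda_k^{-C}$ for $h_0\le k\le|T|$.
\end{lemma}

\begin{lemma}[The smallest singular values]\label{Lsmall}
Let $\Theta=K^{n^{0.9}}$. With probability $1-O(n^{-2})$ there is a subspace $E_0\subset\C^T$ of dimension $O(n^{0.93})$ with the following property. For all $z\in D_R$ outside a set of area $o(1)$ and all $k\le h_0$, each unit right singular vector of $\Sigma(z)$ belonging to $s_k(z)$ lies within distance $\Theta^{11}s_k(z)$ of $E_0$.
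\end{lemma}

To prove Proposition~\ref{Pmain}, take $E=\C^S\oplus E_0$. Then $\Pi(A-z)^{-1}\Pi=\Pi\Sigma^{-1}\Pi$. Its $k$th largest singular value is at most $1/s_k$, so Lemma~\ref{Lmid} handles $k\ge h_0$. The singular value decomposition of $\Sigma$ and Lemma~\ref{Lsmall} give
\[
\|\Pi\Sigma^{-1}\|\le h_0\Theta^{11}+1/s_{h_0}\le\Theta^{12},
\]
which handles $k<h_0$. \qed

\section{Proof of Lemma \ref{Lset}}\label{Sset}

\subsection{A uniform small ball estimate}

We use two classical results.

\emph{Esseen's inequality} \cite{Ess}. If $Z_j$ are independent real random variables with symmetrizations $\tilde Z_j$, then for all real $a$ and all $\tau>0$,
\[
\Pr\Big(\Big|\sum_jZ_j-a\Big|\le\tau\Big)\le C\tau\Big(\sum_j\E\min(\tilde Z_j^2,4\tau^2)\Big)^{-1/2}.
\]

\emph{Warren's bound} \cite{War,PR}. A family of $m$ real polynomials of degree at most two in $k\le m$ variables has at most $(Cm/k)^k$ sign patterns.

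\begin{lemma}\label{Lvc}
Fix $0<\gamma\le1$ and $\tau>0$. Let $I$ be a set of $h$ good rows. Let $\cL$ be a complex vector space of dimension at most $h/8$, and let $v\colon\cL\to\C^n$ and $\ell\colon\cL\to\C^I$ be deterministic linear maps. With probability at least $1-(C\tau/\sqrt\gamma)^{h/4}$,
\[
\|X_Iv(p)-\ell(p)\|\ge\tau\sqrt{h/2}\;[v(p)]_{\gamma n}\qquad\text{for all }p\in\cL .
\]
\end{lemma}

\begin{proof}
Assume $t_n\le\min(\tau,\gamma/2)$. Suppose that $[v]_{\gamma n}=1$ and that row $i$ is good. Then at least $\gamma n/2$ good pairs $(i,j)$ have $|v_j|\ge1$. We apply \eqref{var} and Esseen's inequality to the real or the imaginary part of $X_iv$. This gives $\Pr(|X_iv-a|\le\tau)\le\pi_0:=C\tau/\sqrt\gamma$ for all $a\in\C$. We may assume $\pi_0\le1/2$, and we put $L=\lfloor1/\pi_0\rfloor$.

We now symmetrize as in \cite{VC}. For $i\in I$ take independent copies $X_i^1,\dots,X_i^L$ of row $i$. Let the actual row be $X_i^{l_i}$, where the $l_i$ are independent and uniform in $\{1,\dots,L\}$. The \emph{pattern} of $p$ is the set of $(i,l)$ with $|X_i^lv(p)-\ell(p)_i|\le\tau$.

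If the conclusion fails, there is a $p$ with $[v(p)]_{\gamma n}=1$ whose pattern contains at least $h/2$ of the pairs $(i,l_i)$. Choose $p$ measurably from the actual rows. The other copies contribute at most $h$ elements to its pattern in conditional expectation. So with conditional probability at least $1/2$ the pattern has at most $3h$ elements.

Now condition instead on all the $X_i^l$. By Warren's bound, with at most $h/4$ real variables, there are at most $(CL)^{h/4}$ patterns. A given pattern of size at most $3h$ contains $h/2$ of the pairs $(i,l_i)$ with probability at most $8^hL^{-h/2}$. The failure probability is thus at most $2(CL)^{h/4}8^hL^{-h/2}\le(C/L)^{h/4}$.
\end{proof}

\subsection{Expansion at linear scales}

\begin{lemma}\label{Lgap}
There is $K_1=K_1(\delta)\ge1$ such that, for each fixed $0<\gamma\le1$, with probability $1-O(e^{-n})$,
\[
\sqrt\gamma\,[v]_{\gamma n}\le K_1\big(N[v]_{8cn}+[Av]_{8cn}\big)\qquad\text{for all }v\in\C^n .
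\]
\end{lemma}

\begin{proof}
We first show that with probability $1-O(e^{-n})$,
\begin{equation}\label{weak}
[Xu]_{8cn}\le(C/c)\|u\|_\infty\qquad\text{for all }u\in\C^n .
\end{equation}
The expected number of entries of modulus greater than one is $o(n)$. By Chernoff's inequality, we may assume that fewer than $cn$ rows contain such an entry. Let $X'$ be $X$ with these entries replaced by zero. For sign vectors $x,y$, the sum $x^{\mathsf T}X'y$ has bounded independent terms, mean at most $n$ in modulus, and variance at most $n$. By Bernstein's inequality and a union bound, all $4^n$ such sums are at most $Cn$ in modulus. Hence $\|X'u\|_1\le Cn\|u\|_\infty$ for all $u$, which gives \eqref{weak}.

Write $M=M_0+M_1$ with $\|M_0\|\le N$ and $\rank M_1\le(1-\delta)n$. Let $H$ be spanned by the range of $M_1$ and by the $e_i$ for which row $i$ is not good. Let $Q$ be the orthogonal projection onto $H^\perp$. Its rank is at least $3\delta n/4$.

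Put $h=\lfloor\delta n/2\rfloor$. We choose $h$ indices greedily, each time maximizing the distance of $Qe_i$ from the span of the vectors already chosen. The squared distances sum to at least $\delta n/4$ at each step. We obtain a deterministic set $I$ of $h$ good rows with $\det Q_{II}\ge(\delta/4)^h$. The eigenvalues of $Q_{II}$ are at most one. So those below $\beta=(\delta/4)^{32}$ correspond to a subspace $H'$ of dimension at most $h/32$. With $\Gamma=Q_{II}^{-1}Q_{II^c}$ we have $(Qx)_I=Q_{II}(x_I+\Gamma x_{I^c})$, and therefore
\begin{equation}\label{Qx}
\dist(x_I+\Gamma x_{I^c},H')\le\|Qx\|/\beta\qquad\text{for all }x\in\C^n.
\end{equation}

Fix sets $F,F'$ with $|F|\le8cn$ and $|F'|\le16cn$, and condition on the rows outside $I$. The space of triples $p=(v',y,y')\in\C^F\times\C^{F'}\times H'$ has dimension at most $h/8$. For $x=Av'-y$, the vector $x_I+\Gamma x_{I^c}-y'$ has the form $X_Iv'-\ell(p)$, with $\ell$ linear and determined by the conditioning. Apply Lemma~\ref{Lvc} with $\tau=\tau_1\sqrt\gamma$, where $\tau_1(\delta)$ is so small that $4^n(C\tau_1)^{h/4}\le e^{-n}$. By \eqref{Qx} and a union bound over $F$ and $F'$, with probability at least $1-e^{-n}$,
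\begin{equation}\label{sparsev}
\|Q(Av'-y)\|\ge\beta\tau_1\sqrt{\gamma h/2}\;[v']_{\gamma n}
\end{equation}
whenever $v'$ has at most $8cn$ and $y$ at most $16cn$ nonzero coordinates.

Now take any $v$. We may assume $[v]_{\gamma n}>[v]_{8cn}$. Write $v=v'+v''$, where $v'$ keeps the coordinates of modulus greater than $[v]_{8cn}$. Then $[v']_{\gamma n}=[v]_{\gamma n}$ and $QAv'=Q(Av-Xv''-M_0v'')$. Let $y$ collect the coordinates of $Av$ of modulus greater than $[Av]_{8cn}$ and those of $-Xv''$ of modulus greater than $[Xv'']_{8cn}$. By \eqref{weak},
\[
\|Q(Av'-y)\|\le\sqrt n\,\big([Av]_{8cn}+(C/c+N)[v]_{8cn}\big).
\]
Together with \eqref{sparsev}, this proves the lemma.
\end{proof}

The lemma applies equally to $A^*$.

\subsection{Construction of the exceptional set}

Let $W$ have entries $w_{ij}$ at removable pairs and zero elsewhere. Each row and column of $W$ has at most $d$ nonzero entries, all of modulus at most one. For a set $S$ with complement $T$, let $A^S$ be $A$ minus the $T\times T$ block of $W$. Put
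\[
d'=8+4d,\qquad c'=\frac{c}{d'(1+2d)},\qquad K'=3(d+1)K_1N .
\]
Let $1\le t\le c'n$ be an integer. A set $F\subset T$ is an \emph{obstruction of order $t$ for $S$} if $|F|\le d't$ and some $v\in\C^n$ satisfies
\[
|v_j|\ge1\ \text{ for $t$ indices }j\in F,\qquad |v_j|+|(A^Sv)_j|\le(t/n)^2/K'\ \text{ for all }j\in T\setminus F,
\]
or if the same holds with $(A^S)^*$ in place of $A^S$.

Start with $S=\emptyset$. As long as there is an obstruction, take the first pair $(t,F)$ in a fixed ordering and add $F$ to $S$. This process terminates, and it defines $S$.

Switching off removable pairs does not alter the status of any other pair. If the pairs lie in the final $T\times T$, it also does not alter any of the matrices $A^{S'}$ examined by the process. This proves (i).

For (ii), let $\eps'=\min(c',\eps/(2d'))$. Assume the conclusion of Lemma~\ref{Lgap} for $A$ and $A^*$, at each of the finitely many dyadic values in $[\eps'/8,1]$. Suppose that the sum of the orders used reaches $\eps'n$, and stop the first time it does. Call this sum $\gamma n$, so that $\eps'\le\gamma\le2c'$. Let $S^+$ consist of the current set and its neighbors in the graph of $W$. Then $|S^+|\le(1+2d)d'\gamma n\le2cn$.

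By symmetry we may suppose that the steps using $A^S$, rather than its adjoint, have total order at least $\gamma n/2$. Let $v^l$ and $t_l$ be the vectors and orders of these steps. For $j\notin S^+$, row $j$ of $W$ meets none of the obstructions chosen so far. Hence
\[
|v^l_j|+|(Av^l)_j|\le(d+1)(t_l/n)^2/K'.
\]
Consider $v=\sum_l\pm v^l$ with independent random signs. Whenever $|v^l_j|\ge1$, we have $|v_j|\ge1$ with probability at least $1/2$. The obstructions are disjoint, so for some choice of signs $v$ has at least $\gamma n/4$ coordinates of modulus at least one. Outside $S^+$ we have $|v_j|+|(Av)_j|\le(d+1)\gamma^2/K'$, so $[v]_{8cn}$ and $[Av]_{8cn}$ are each at most this bound. Lemma~\ref{Lgap}, at a dyadic value in $(\gamma/8,\gamma/4]$, gives $\sqrt{\gamma/8}\le2\gamma^2/3$. This is false because $\gamma\le2c'<1/2$. The orders therefore sum to less than $\eps'n$, and $|S|\le\eps n/2$.

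It remains to prove \eqref{expand}. Let $t\le c'n$ and $[v_T]_t=1$. Let $F$ consist of
\begin{itemize}
\item the positions of the $4t$ largest coordinates of $v_T$,
\item the $j\in T$ for which row $j$ of $W$ meets one of those positions, and
\item the positions of the $4t$ largest coordinates of $(Av)_T$.
\end{itemize}
Then $|F|\le d't$. On $T\setminus F$ we have $|v_j|+|(A^Sv)_j|\le(d+1)[v_T]_{4t}+[(Av)_T]_{4t}$. Since $F$ is not an obstruction, the right side exceeds $(t/n)^2/K'$. This gives \eqref{expand} once $K\ge(d+1)K'$.

For $c'n<t\le cn$ we have $4t+|S|\le5cn$. Then \eqref{expand} follows directly from Lemma~\ref{Lgap} at a dyadic value in $(c'/2,c']$. The argument for $A^*$ is identical. \qed

\section{Proof of Lemma \ref{Lmid}}\label{Smid}

We adapt the idea of proving invertibility through distances \cite{RV}, exposing $h$ rows at once.

Fix $z\in D_R$ and $h\ge h_0/3$. Choose $\tau=\tau(\delta)\le1$ so that the failure probability in Lemma~\ref{Lvc}, with $\gamma=c$, is at most $(c/4e)^h$. For each set $I$ of $h$ good rows, the kernel of the rows of $A-z$ outside $I$ has dimension at least $h$. Choose a subspace $\cL_I$ of this kernel, of dimension $\lfloor h/8\rfloor$, as a measurable function of those rows. Call $I$ \emph{sound} if
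\[
\|(A-z)v\|\ge\tau\sqrt{h/2}\;[v]_{cn}\qquad\text{for all }v\in\cL_I .
\]
By Lemma~\ref{Lvc} and Markov's inequality, with probability at least $1-e^{-h}$ fewer than $(c/4)^h\binom nh$ sets are unsound. By Fubini's theorem, with probability $1-O(n^{-2})$ this holds for all $h\ge h_0/3$ and all $z\in D_R$ outside a set of area $1/n$. Fix such a $z$, and assume the conclusion of Lemma~\ref{Lset}(ii). The rest of the proof is deterministic.

Every subspace of $\C^T$ of dimension at least $t$ contains a nonzero vector with $t$ coordinates of maximal modulus, namely an extreme point of its $\ell^\infty$ unit ball. Put $\Lambda=\Lambda_{\lceil h/16\rceil}$, so that $\Lambda\ge Kn/h$. By \eqref{spread}, every subspace of dimension at least $h/16$ contains a unit vector $v$ with
\begin{equation}\label{flat}
1\le\Lambda\big(\sqrt n\,[v]_{cn}+\|\Sigma v\|\big).
\end{equation}
The same holds for $\Sigma^*$.

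Suppose that $3h\le|T|$ and $s:=s_{3h}(z)\le1/(2\Lambda)$. Let $\cU$ be spanned by left singular vectors for $s_1,\dots,s_{3h}$, and let $P$ be the orthogonal projection onto $\cU$. By \eqref{flat}, each subspace $\cU'\subset\cU$ of dimension at least $2h$ contains $h$ orthonormal vectors $u$ with $[u]_{cn}\ge1/(2\Lambda\sqrt n)$. At least $cn/2$ indices $i$ satisfy $|u_i|\ge1/(2\Lambda\sqrt n)$ for at least $ch/2$ of these vectors. For such $i$, the projection of $e_i$ onto $\cU'$ has squared norm at least $ch/(8\Lambda^2n)\ge\Lambda^{-3}$.

Choose good indices $i_1,\dots,i_h\in T$ with this property one at a time. At each step take for $\cU'$ the subspace of $\cU$ that vanishes at the earlier indices. There are at least $cn/4$ choices at each step, and the squared norms multiply to a Gram determinant. We obtain at least $(c/4)^h\binom nh$ sets $I\subset T$ with $\det P_{II}\ge\Lambda^{-3h}$. One of these sets is sound, and we fix it.

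At most $h/32$ eigenvalues of $P_{II}$ lie below $\Lambda^{-96}$. For $v\in\cL_I$, the vector $y=(A-z)v$ is supported on $I\subset T$. So $v$ is determined by $v_T$, and $y=\Sigma v_T$. Those $v\in\cL_I$ for which $y$ is orthogonal to the eigenvectors of these small eigenvalues form a space of dimension at least $h/16$. Choose $v$ in this space so that $v_T$ is a unit vector satisfying \eqref{flat}. Soundness gives
\[
1\le\Lambda\big(\tau^{-1}\sqrt{2n/h}+1\big)\|y\|\le\Lambda^2\|y\| .
\]
On the other hand, $\Lambda^{-48}\|y\|\le\|Py\|=\|P\Sigma v_T\|\le s$. Thus $s_{3h}\ge\Lambda^{-50}$ in all cases. Taking $h=\lfloor k/3\rfloor$ proves the lemma. \qed

\section{Proof of Lemma \ref{Lsmall}}\label{Ssmall}

Suppose that the singular vectors in question span a large space as $z$ varies. We will show that a few removable pairs in one row can then be recognized among many other positions, because moving them increases a certain determinant. A counting argument shows that this is unlikely.

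Put
\[
\kappa=n^{0.9},\qquad r=n^{-0.15},\qquad p=\lceil n^{0.1}\rceil,\qquad m=\lceil n^{0.2}\rceil ,
\]
and note that $\Theta\ge e^\kappa$. Partition $D_R$ deterministically into $O(n^{0.6})$ \emph{cells} of diameter at most $n^{-0.3}$, and mark a point $z_0$ in each. For $\eta>0$ let
\[
V_\eta(z)=\log|\det(A_{SS}-z)|^2+L_\eta(\Sigma(z)).
\]
As in Section~\ref{Smain}, $V_\eta\in\cF_n$.

\subsection{The relevant scales}

For $0\le k\le h_0$, consider the minors of $A-z$ obtained by deleting $k$ rows and $k$ columns with indices in $T$. Let $U_k\in\cF_n$ be the logarithm of the sum of their squared moduli, and let $\bar U_k=\sup_{D_R}U_k$. The sum equals $|\det(A_{SS}-z)|^2$ times the elementary symmetric polynomial of degree $|T|-k$ in the $s_j^2$. Hence
\[
\log s_k^2=U_{k-1}-U_k+O(h_0\log n).
\]
Let $\cN$ be the set of $\eta\in\{e^{j\kappa}:j\in\mathbb Z\}$ such that
\[
|\log\eta^2-(\bar U_{k-1}-\bar U_k)|\le2n^{1.02}\qquad\text{for some }1\le k\le h_0 .
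\]
(If $|T|<h_0$, put $\cN=\emptyset$.) Then $|\cN|=O(n^{0.13})$.

Lemma~\ref{Lpot}(a) gives $\bar U_k\le U_k^R(0)+2n$, so $\int_{D_R}(\bar U_k-U_k)=O(n)$. By Markov's inequality, outside a set of area $O(n^{-0.01})$ we have $\bar U_k-U_k\le n^{1.02}$ for all $k\le h_0$. For such $z$,
\begin{equation}\label{scales}
\text{each $s_k(z)$ with $k\le h_0$ lies in $(e^{-\kappa}\eta,\eta]$ for some $\eta\in\cN$.}
\end{equation}

Call $z\in D_R$ \emph{regular} if $V_\eta^r(z)-V_\eta(z)\le\kappa$ for every $\eta\in\cN$. By Lemma~\ref{Lpot}(a), the other points have area $O(|\cN|nr^2/\kappa)=O(n^{-0.07})$.

Let $\cA(z)$ and $\cB(z)$ be the matrices of Lemma~\ref{Ldet} for $B=\Sigma(z)$ and some $\eta\in\cN$. Let $\phi(z)$ be either $\cA(z)_{ii}$ or $\omega\cB(z)\omega^*$, where $\omega\ne0$ is a fixed row vector. By the Cauchy--Binet formula, $\det(\eta^2+\Sigma^*\Sigma)\phi$ is a sum of squared moduli of fixed linear combinations of minors of $\Sigma$. Hence $V_\eta+\log\phi\in\cF_n$. Apply Lemma~\ref{Lpot}(a) to this function and to $V_\eta$. For every regular $z$ in the cell of $z_0$, we get
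\begin{equation}\label{reg}
\log\phi(z)\le(\log\phi)^r(z)+\kappa\le(\log\phi)^r(z_0)+2\kappa .
\end{equation}

\subsection{Counting witnesses}

Condition on $(\xi^0,w)$, so that $A$, $S$ and $\cN$ are functions of $b$. Fix a row $i$ and a cell. Given $S$ and $\eta$, regard $\Phi(A)=V_\eta^r(z_0)$ as a function of the matrix $A$. For sets of columns $J,J'$, put
\[
\omega_{J,J'}=\sum_{j\in J'}w_{ij}e_j^{\mathsf T}-\sum_{j\in J}w_{ij}e_j^{\mathsf T}.
\]
A \emph{witness} is a tuple $(b,\eta,P,J)$ such that
\begin{itemize}
\item $\eta\in\cN$, $i\in T$, and $P$ is a set of $p$ columns;
\item $J\subset T\setminus P$ has $80$ elements, and $(i,j)$ is removable for every $j\in J$;
\item $\Phi(A+e_i\omega_{J,J'})>\Phi(A)$ for every $80$-element subset $J'\ne J$ of $(P\cup J)\cap T$.
\end{itemize}

Let $b^-$ be $b$ with the pairs $\{i\}\times J$ switched off. The map $(b,\eta,P,J)\mapsto(b^-,\eta,P\cup J)$ is injective on witnesses. Indeed, two witnesses with the same image have the same set $S$ by Lemma~\ref{Lset}(i), and hence the same function $\Phi$. If their sets $J$ differed, each matrix would have a strictly smaller value of $\Phi$ than the other.

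We claim that at most $n^3$ values of $\eta$ occur in images with a given $b^-$. The set $S$ is determined by $b^-$, and minors are affine in row $i$. So $e^{\bar U_k/2}$ is the value of a seminorm, determined by $b^-$, at the vector $(1,\1_J)\in\{0,1\}^{n+1}$.

For any seminorm on $\mathbb R^{n+1}$, choose a basis greedily from $\{0,1\}^{n+1}$ in order of increasing seminorm. Each $x\in\{0,1\}^{n+1}$ is a combination of basis vectors of no larger seminorm. By Cramer's rule the coefficients are at most $(n+1)!$. So the seminorm of $x$ is within a factor $(n+2)!$ of that of some basis vector. As $J$ varies, $\bar U_k$ therefore stays within $O(n\log n)$ of one of $n+1$ numbers. The union of the resulting sets $\cN$ has $O(h_0n^{2.12})$ elements, which proves the claim.

The probability of $b$ is $(q/(1-q))^{80}$ times that of $b^-$. Hence the expected number of $(\eta,P,J)$ that form a witness with $b$ is at most
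\[
n^3(2\lambda/n)^{80}\binom n{p+80}\le n^3(2\lambda/p)^{80}\binom np=O(n^{-5})\binom np .
\]
Sum over rows and cells, and apply Markov's inequality. With probability $1-O(n^{-3})$, \emph{some set $P$ of $p$ columns belongs to no witness, for any row or cell.} Fix such a set $P$, and assume also \eqref{rect} and the conclusion of Lemma~\ref{Lset}(ii).

\subsection{Producing a witness}

Fix a cell and $\eta\in\cN$ with $\eta\le\Theta^{-10}$. Let $\mathcal V$ be the set of unit right singular vectors of $\Sigma(z)$ with singular value at most $\eta$, as $z$ ranges over the regular points of the cell. We claim that
\begin{equation}\label{claim}
\text{$\mathcal V$ lies within distance $\Theta^{10}\eta$ of a subspace of dimension less than $m$.}
\end{equation}

This suffices. Let $E_0$ be the sum of these subspaces over all cells and all such $\eta$. Its dimension is $O(n^{0.6+0.13+0.2})$. For regular $z$ satisfying \eqref{scales}, the conclusion of the lemma is trivial if $s_k\ge\Theta^{-11}$, and follows from \eqref{claim} otherwise.

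Suppose that \eqref{claim} fails. Choose $v_1,\dots,v_m\in\mathcal V$, coming from points $z_1,\dots,z_m$, that span at least half the largest possible volume. Each $v_l$ is then at distance at least $\Theta^{10}\eta/2$ from the span of the others. Let $\hat v_l$ be the extension of $v_l$ at $z_l$, so that $\|(A-z_l)\hat v_l\|\le\eta$.

Put $k_0=\lceil\log_2n\rceil$. Since $p(k_0+1)<m$, there are coefficients $a_l$ with $\max_l|a_l|=1$ such that the vectors
\[
x_k=\sum_la_lz_l^k\hat v_l,\qquad 0\le k\le k_0,
\]
all vanish on $P$. We have $\|(x_0)_T\|\ge\Theta^{10}\eta/2$ and $\|Ax_k-x_{k+1}\|\le mR^{k_0}\eta$. For $t\le cn$ and $k<k_0$, inequality \eqref{expand} gives
\[
[(x_k)_T]_t\le Kn^2\big([(x_k)_T]_{4t}+[(x_{k+1})_T]_{4t}+mR^{k_0}\eta\big).
\]
Start from $k=0$ and $t=1$, and iterate until the index exceeds $cn$. This takes at most $k_0$ steps, and $(3Kn^2)^{k_0}mR^{k_0}\le\Theta$. We obtain
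\[
\frac{\Theta^{10}\eta}{2\sqrt n}\le\Theta\big(\max_k[(x_k)_T]_{cn}+\eta\big).
\]
So one of the $x_k$, call it $x$, has at least $cn$ coordinates in $T$ of modulus at least $\Theta^8\eta$. These lie outside $P$.

Let $u$ be the unit left singular vector of $\Sigma(z_1)$ paired with $v_1$. Then $\|\Sigma(z_1)^*u\|\le\eta$. By \eqref{spread} with $t=1$, at least $cn$ indices $i\in T$ have $|u_i|\ge1/\Theta$. By \eqref{rect}, one of these rows $i$ contains $320$ removable pairs $(i,j)$ with $j\in T$ and $|x_j|\ge\Theta^8\eta$. Let $J$ consist of $80$ of these columns for which the numbers $w_{ij}x_j$ lie in a common quadrant.

Let $J'\ne J$ be an $80$-element subset of $(P\cup J)\cap T$, and put $\omega=\omega_{J,J'}$. Since $x$ vanishes on $P$,
\[
|\omega x|=\Big|\sum_{j\in J\setminus J'}w_{ij}x_j\Big|\ge\frac{\Theta^8\eta}{3n}.
\]
It follows that $|\omega v_l|\ge\Theta^7\eta$ for some $l$. The singular values belonging to $v_l$ and $u$ are at most $\eta$, so
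\[
\omega\cB(z_l)\omega^*\ge\frac{|\omega v_l|^2}{2\eta}\ge\frac{\Theta^{14}\eta}2,\qquad
\cA(z_1)_{ii}\ge\frac{|u_i|^2}{2\eta}\ge\frac1{2\Theta^2\eta}.
\]
Replacing $A$ by $A+e_i\omega$ leaves $A_{SS}$ unchanged and replaces $\Sigma$ by $\Sigma+e_i\omega$. By \eqref{rowid} and \eqref{reg},
\[
\Phi(A+e_i\omega)-\Phi(A)\ge(\log\cA_{ii})^r(z_0)+(\log\omega\cB\omega^*)^r(z_0)\ge\log(\Theta^{12}/4)-4\kappa>0 .
\]
Thus $(b,\eta,P,J)$ is a witness, contrary to the choice of $P$. This proves \eqref{claim} and the lemma. \qed

\section{Proof of Theorem \ref{Tiff}}\label{Siff}

Theorem~\ref{Tmain} gives (i)$\Rightarrow$(ii). The circular law for $G_n$ gives (ii)$\Rightarrow$(iii). It remains to show that (iii) fails if (i) does.

If (i) fails, there are $t,\alpha>0$ such that, along a subsequence, at least $\alpha n$ rows satisfy
\[
\sum_j\E(|\xi_{ij}|^2;|\xi_{ij}|>t)\ge\alpha .
\]
This uses the fact that each row has total variance one. Fix such a row. The numbers $\pi_j=\E(1-e^{-|\xi_{ij}|^2})$ are at most $1/n$. Their sum is at most $1-\alpha'$, where $\alpha'=\alpha(1-(1-e^{-t^2})/t^2)>0$. Hence
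\[
\E e^{-\|X_i\|^2}=\prod_j(1-\pi_j)\ge e^{-1+\alpha'/2}.
\]

Let $Z=\|X_i-ze_i^{\mathsf T}\|^2$. Then $\E Z=1+|z|^2$ and $\E|Z-\|X_i\|^2|\le2|z|+|z|^2$. For small $|z|$ we therefore have $\E e^{-Z}\ge e^{-1}+\alpha'/10$, and so $\Pr(|Z-1|>\alpha'/20)\ge\alpha'/20$. The function $x-1-\log x$ is nonnegative, and is bounded away from zero outside any neighborhood of $1$. So there are $\alpha'',r_0>0$ such that $\E\log Z\le-\alpha''$ whenever $|z|\le r_0$.

Write $|\det(X-z)|^2$ as the product of the squared distances of each row from the span of the earlier rows. Put $\lfloor\theta n\rfloor$ of the rows just considered first, where $0<\theta<\alpha$, and bound their distances by their norms. For almost every $z$ the matrix $X-z$ is almost surely invertible. The $k$th squared distance then has mean at most $(n-k+1)/n+|z|^2$. By Jensen's inequality, for almost every $|z|\le r\le r_0$,
\[
\frac1n\E\log|\det(X-z)|^2\le-\theta\alpha''+\int_0^{1-\theta}\log(x+r^2)\,dx+o(1),
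\]
uniformly in $z$. As $r\to0$, the terms other than $o(1)$ tend to $-1-\theta\alpha''+O(\theta^2)$. So we can fix $\theta$ and $r$ to make their sum less than $-1$.

On the other hand, the mean of $\frac1n\log|\det(X-z)|^2$ over $D_r$ is $\int\psi\,d\mu_X$, where $\psi=(\log|\cdot|^2)^r$. The function $\psi$ is continuous, bounded below, and at least $\log|\cdot|^2$. If (iii) held, truncating $\psi$ from above would give
\[
\liminf_{n\to\infty}\E\int\psi\,d\mu_X\ge\frac1\pi\int_{D_1}\log|\zeta|^2=-1 .
\]
This is a contradiction. \qed

\section*{Appendix: Potentials and regularized determinants}

\begin{proof}[Proof of Lemma~\ref{Lpot}]
If $g_l$ are independent standard complex Gaussians, then $\log\sum_l|p_l|^2$ equals $\E\log|\sum_lg_lp_l|^2$ plus a constant. By averaging and factoring, it is enough to treat $U(z)=\log|z-\zeta|^2$, uniformly in $\zeta$. In this case $\Delta U=4\pi\delta_\zeta$, and
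\[
U^r(z)=\log r^2-1+|z-\zeta|^2/r^2\quad\text{if }|z-\zeta|\le r,\qquad U^r(z)=U(z)\quad\text{otherwise}.
\]
Parts (a) and (c) follow from this formula. For (b), rescale to $R=1$. If $|\zeta|\le2$, use the local square integrability of the logarithm. If $|\zeta|>2$, the function $\log|1-z/\zeta|$ is bounded on $D_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Ldet}]
The matrix $\mathcal H=\left(\begin{smallmatrix}\eta&B\\-B^*&\eta\end{smallmatrix}\right)$ has determinant $e^{L_\eta(B)}$. Its inverse is $\left(\begin{smallmatrix}\cA&-\cG^*\\ \cG&\cB\end{smallmatrix}\right)$, of norm at most $1/\eta$.

We have $\partial_zL_\eta(B-z)=-\tr\cG$, with $\cG$ evaluated at $B-z$, and $\|\cG\|\le1/(2\eta)$. A perturbation of $B$ of rank $k$ changes $\cG$ by rank at most $2k$. Integrating from $0$ to $z$ gives the first two assertions.

Replacing $B$ by $B+e_i\omega$ is a rank two perturbation of $\mathcal H$. It multiplies the determinant by
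\[
\det\begin{pmatrix}1+\omega\cG e_i&\omega\cB\omega^*\\-\cA_{ii}&1+\overline{\omega\cG e_i}\end{pmatrix},
\]
which gives \eqref{rowid}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lswap}]
Since $\int\Delta f=0$, Lemma~\ref{Ldet} shows that changing one row of $X$ changes $\int\Delta f(z)L_\eta(M+X-z)$ by $O(1)$. By the bounded differences inequality, this integral is within $\theta n/3$ of its mean, except with exponentially small probability. The same holds for $Y$. It is therefore enough to show that $\E L_\eta(M+X)-\E L_\eta(M+Y)=o(n)$ uniformly in $M$.

We use Lindeberg replacement, as in \cite{Cha,TV10,Wood}. Take $X$ and $Y=(\chi_{ij})$ independent. Let each entry of $X^t$ be, independently, $\xi_{ij}$ with probability $t$ and $\chi_{ij}$ otherwise. By \eqref{rowid},
\[
\frac d{dt}\E L_\eta(M+X^t)=\sum_{i,j}\E\big(\varphi_{ij}(\xi_{ij})-\varphi_{ij}(\chi_{ij})\big),\qquad
\varphi_{ij}(x)=\log\big(|1+xg_{ij}|^2+|x|^2a_{ij}\big).
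\]
Here $g_{ij}=\cG_{ji}$ and $a_{ij}=\cA_{ii}\cB_{jj}$ are computed after setting $X^t_{ij}$ to zero. They are bounded in terms of $\eta$ and independent of $(\xi_{ij},\chi_{ij})$. Also $|\varphi_{ij}(x)|\le|x|/\eta$, because $\|\cG\|\le1/(2\eta)$ for every matrix. Therefore
\[
\varphi_{ij}(x)=2\operatorname{Re}(xg_{ij})+|x|^2a_{ij}-\operatorname{Re}(x^2g_{ij}^2)+O\big(\min(|x|^2,|x|^3)\big).
\]
The first two terms have the same mean for $\xi_{ij}$ and $\chi_{ij}$. The error terms sum to $o(n)$ in mean, by \eqref{Lind}. The third terms contribute at most $\frac2n\sum_{i,j}\E|g_{ij}|^2$.

By the resolvent identity, $g_{ij}$ differs by at most $|X^t_{ij}|/\eta^2$ from the entry $\cG_{ji}$ for the full matrix $M+X^t$. Since $\sum_{i,j}|\cG_{ji}|^2\le n/\eta^2$ and $\sum_{i,j}\E|X^t_{ij}|^2=n$, this contribution is $O(1)$. Integrating in $t$ completes the proof.
\end{proof}

\end{document}
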